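# Everywhere divergence of spherical harmonic expansions at the critical index, with sharp lacunary thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $n\ge2$ and $\delta=(n-1)/2$. Write $d$ for geodesic distance and $\sigma$ for normalized volume. The Cesàro means on $\mathbb S^n$ are
$$S_N^\beta f=\frac1{A_N^\beta}\sum_{k\le N}A_{N-k}^\beta\operatorname{proj}_kf,\qquad A_k^\beta=\binom{k+\beta}{k},$$
and $S_N=S_N^\delta$ denotes the means of critical order. Let $\log_k$ be the $k$-fold iterated logarithm, replaced by $1$ where it is undefined or less than $1$. Put
$$\mathcal L(u)=\log_2u\cdot\log_4u .$$

**Previous results.** Chen, Fan and Zhang [CFZ] proved that $S_Nf$ diverges unboundedly almost everywhere for some $f\in L^1(\mathbb S^n)$, completing an argument of Taibleson for $H^1$. Analogues for Bochner–Riesz means are due to Stein [St1] on tori and to Chen and Fan [CF] on compact semisimple Lie groups. As far as I know, [CFZ] is the strongest divergence theorem at the critical index on $\mathbb S^n$. It gives no growth rate or Orlicz class, and it leaves an exceptional null set. In the positive direction, the $S_N$ are uniformly of weak type $(1,1)$ (see [CS]), and Sato [Sa] proved almost everywhere convergence on $\mathbb S^2$ in a space containing $L\log L\log_3L$.

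On the circle, Konyagin [K1] and recently Gabdullin [G] proved quantitative everywhere divergence theorems, the latter with any rate $o(\sqrt{\log N})$. These do not transfer to $\mathbb S^n$ through zonal functions, whose critical means converge almost everywhere [CM]. For subsequences on the circle see [K2, L]. For endpoint results on a related one-dimensional oscillatory operator see [FKL].

**Theorem A.** *Let $N_1<N_2<\cdots$ be any sequence of positive integers.*

*(i) If $0<\psi(j)=o(\log_2j\,\log_4j)$, there is $f\in L^1(\mathbb S^n)$ such that*
$$\limsup_{j\to\infty}\frac{|S_{N_j}f(x)|}{\psi(j)}=\infty\qquad\text{for every }x\in\mathbb S^n .$$

*(ii) If $\omega:[0,\infty)\to[1,\infty)$ is nondecreasing and $\omega(N_j)=o(\log_2j)$, there is $f$ with $\int|f|\,\omega(|f|)\,d\sigma<\infty$ and $\limsup_j|S_{N_j}f(x)|=\infty$ for every $x\in\mathbb S^n$.*

*In general $f$ is complex-valued. For the full sequence $N_j=j$ it can be taken nonnegative.*

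The next theorem shows that both thresholds are sharp, including the factor $\log_4j$.

**Theorem B.** *Suppose $\inf_jN_{j+1}/N_j>1$. For all $f\in L^1(\mathbb S^n)$ and $\alpha>0$,*
$$\sigma\Big\{\sup_j\frac{|S_{N_j}f|}{\mathcal L(j)}>\alpha\Big\}\le \frac C\alpha\|f\|_1,\tag{1}$$
$$\sigma\Big\{\sup_j|S_{N_j}f|>\alpha\Big\}\le C\int\frac{|f|}\alpha\log_3\frac{|f|}\alpha\,d\sigma.\tag{2}$$
*Consequently $S_{N_j}f=o(\log_2j\,\log_4j)$ almost everywhere for $f\in L^1$, and $S_{N_j}f\to f$ almost everywhere for $f\in L\log_3L$.*

Thus $\log_2j\,\log_4j$ is the exact growth threshold along every lacunary sequence. The means $S_{2^j}f$ converge almost everywhere in $L\log\log\log L$, and can diverge everywhere in $L\,\omega(L)$ whenever $\omega=o(\log_3)$. This differs from the circle, where every subsequence admits divergence for all $\omega=o(\log_2)$ [K2]. I do not prove that Theorem A is optimal for the full sequence $N_j=j$.

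The construction needs no symmetry.

**Theorem C.** *Let $X$ be any smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$, and let $B_R=(1+\Delta/R^2)_+^\delta$. For every positive nondecreasing $\psi=o(\mathcal L)$ there is $f\in L^1(X)$ with $\limsup_{R\to\infty}|B_Rf(x)|/\psi(R)=\infty$ for all $x$. For every nondecreasing $\omega\ge1$ with $\omega=o(\log_2)$ there is $f\in L\,\omega(L)$ whose means $B_Rf$ diverge unboundedly everywhere.*

**Sources of ideas.** Random point masses were used in [Ka, CF]. The alignment of phases by Riesz products follows the Bohr–Jessen proof of Kronecker's theorem. Filling an exceptional set with a positive function is classical; see [K1, G]. The factor $\log_4$ comes from the nested configuration in Lemma 1, and related phenomena appear in [L, ABM]. The proof of Theorem B combines the $L^2$ method of Fefferman and Christ (see [CS]) with high moments. The moments are reduced to distinct indices, in the spirit of [GPRY], and then controlled by Lemma 4, a quantitative independence statement for distance functions.

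Constants $c,C>0$ may depend on the manifold and, in Section 6, on the lacunarity ratio.

## 2. The Cesàro kernel

Let $K_N^\beta(\theta)$ be the kernel of $S_N^\beta$, where $\theta=d(x,y)$, and let $K_N=K_N^\delta$. We use the following results of Bonami–Clerc and Szegő, recorded in [CFZ, Lemmas 1, 2, 5]:
$$|K_N(\theta)|\le C(\pi-\theta)^{-\delta}\qquad(\theta>\pi/2),\tag{3}$$
$$|K_N^{\delta+1}(\theta)|\le C\min\{(N+1)^n,(N+1)^{-1}\theta^{-n-1}\}\qquad(\theta\le\pi/2),$$
$$K_N(\theta)=C_NP_N^{(n-1/2,\,n/2-1)}(\cos\theta)+\sum_{l\ge1}c_{N,l}K_N^{\delta+l}(\theta).$$
Here $C_N=cN^{1/2}(1+O(1/N))$ and $|c_{N,l}|\le Cl^{-3/2}$. Also $|K_N|\le CN^n$.

For $l\ge2$ we have $A_N^{\delta+l}K_N^{\delta+l}=\sum_{k\le N}A_{N-k}^{l-2}A_k^{\delta+1}K_k^{\delta+1}$. Use $A_k^{\delta+1}/(k+1)\le CA_k^\delta$ and $A_N^{\delta+l-1}/A_N^{\delta+l}\le Cl/N$. For $l\ge1$ and $\theta\le\pi/2$ this gives
$$|K_N^{\delta+l}(\theta)|\le C\theta^{-n}\min\Big\{1,\frac l{N\theta}\Big\}\le C\theta^{-n}\Big(\frac l{N\theta}\Big)^{1/4}.$$
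Apply the uniform Jacobi asymptotics [Sz, Theorem 8.21.13] for $\theta\ge1/N$, and the trivial bound for $\theta<1/N$. We obtain
$$K_N(\theta)=a(\theta)\cos\big((N+\kappa)\theta-\tfrac{n\pi}2\big)+O\big(\theta^{-n}(N\theta)^{-1/4}\big),\qquad 0<\theta\le\tfrac\pi2,\tag{4}$$
where $\kappa=(3n-1)/4$ and $a(\theta)=c(\sin\frac\theta2)^{-n}(\cos\frac\theta2)^{-\delta}$.

We also use two classical facts. The maximal operator $S^*f=\sup_N|S_Nf|$ is bounded on $L^2$ [BC], and the operators $S_N^n$ are positive [Ko].

## 3. Proof of Theorem A

We work on a manifold $X$ as in Theorem C, with operators $S_N$ whose kernels $K_N(x,y)$ are smooth and real. Assume the following for some integer $b\ge n$ and some $\kappa\in\mathbb R$.

- **(H1)** $\|K_N\|_{C^1(X\times X)}\le CN^b$.
- **(H2)** $\|S_Ng-g\|_\infty\le CN^{-1}\|g\|_{C^b}$.
- **(H3)** For $\theta=d(x,y)>0$,
$$\big|K_N(x,y)-a(x,y)\cos((N+\kappa)\theta-\tfrac{n\pi}2)\big|\le CN^{-1/4}\theta^{-b}+r(x,y).$$
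Here $0\le a\le C\theta^{-n}$, $a\ge c\theta^{-n}$ for small $\theta$, and $\sup_x\|r(x,\cdot)\|_2<\infty$.

Suppose $S_N=m_N(\sqrt{-\Delta})$ with $m_N(\tau)=0$ for $\tau>CN$ and $|m_N(\tau)-1|\le C(1+\tau)/N$. Then (H1) and (H2) follow from Sobolev embedding. This covers Cesàro means of any positive order. For the critical means, (H3) follows from (3) and (4), with $r=C(\pi-\theta)^{-\delta}$.

### 3.1. A nested family of cubes

For an integer $p\ge1$, let $I\ge0$ be the least integer with $(1-2^{-p})^I\le1/p$. Put $E_p=(p+1)^I$. Then
$$E_1=1,\qquad p\le E_p\le\exp\exp(Cp).$$
For a cube $Q\subset\mathbb R^n$ write $\bar d(x,Q)=\sup_{y\in Q}|x-y|$.

**Lemma 1.** *For each integer $J\ge2$ there is a family $\mathcal Q$ of disjoint dyadic subcubes of $[0,1)^n$, with sides in $[2^{-E_pJ},2^{-J}]$ and total volume at most $1/p$, having the following property. For each $x\in[0,1)^n$ there are $h\in[J,E_pJ]$ and $\mathcal Q_x\subset\mathcal Q$ with*
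$$\#\mathcal Q_x\le p4^{nh},\qquad\sum_{Q\in\mathcal Q_x}\frac{|Q|}{\bar d(x,Q)^n}\ge c_nh.\tag{5}$$

*Proof.* Divide a cube containing $x$ into $2^{nh}$ equal cubes, with $h\ge2$, and colour them as a checkerboard. Then
$$\sum_{R\text{ black}}|R|\,\bar d(x,R)^{-n}\ge c_nh.\tag{6}$$
Indeed, let $R_k$ be the dyadic subcube of generation $k$ containing $x$. For $0\le k\le h-2$, half of $R_k\setminus R_{k+1}$ is black, and that half contributes at least a dimensional constant.

Set $h_i=(p+1)^iJ$. For $0\le i\le I$ we build families $\mathcal Q^i$ with sides at least $2^{-h_i}$ and total volume $v_i=(1-2^{-p})^i$, satisfying (5) with $h\in[J,h_i]$. Let $\mathcal Q^0$ consist of all dyadic cubes of side $2^{-J}$.

Given $\mathcal Q^i$ with $i<I$, declare the unit cube live and perform $p$ rounds of the following operation. Divide each live cube into a checkerboard of $2^{nh_i}$ cubes, put a rescaled copy of $\mathcal Q^i$ in each black cube, and let the white cubes be the new live cubes. The union of all these copies is $\mathcal Q^{i+1}$. It has the required sides and volume.

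If $x$ falls in a black cube in some round, (5) follows by induction, because the sum in (5) is scale invariant. Otherwise $x$ lies in a live cube in each of the $p$ rounds. For each round, put into $\mathcal Q_x$ the copies placed during that round in the live cube containing $x$. This gives at most $p4^{nh_i}$ cubes. By (6) they contribute at least $pv_ic_nh_i$, and $pv_i>1$ because $i<I$.

Take $\mathcal Q=\mathcal Q^I$. ∎

### 3.2. Aligning the phases

**Proposition 2.** *There is $J_0$ such that the following holds for all integers $p\ge1$ and $J\ge\max(J_0,E_p)$. There are a finitely supported positive measure $\mu$ with $\mu(X)\le C$ and a set $Z$ with $\sigma(Z)\le2^{-J}$, such that each $x\notin Z$ admits $j$ with*
$$J\le\log_2j\le4nE_pJ,\qquad S_{N_j}\mu(x)\ge cp\log_2j .$$

*Proof.* Cover $X$ by finitely many small bi-Lipschitz images of $[0,1)^n$, and take one copy of $\mathcal Q$ for each chart. Choose a uniform random point in each cube $Q$, independently, and let $y_Q$ be its image in $X$. Put
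$$\mu=p\sum_Q|Q|\,\delta_{y_Q},\qquad B=2^{nJ^2}.$$
Then $\mu(X)\le C$. There are at most $CB$ atoms, and the law of each has density at most $C/|Q|\le CB$.

Fix $x$, and take $h$ and $\mathcal Q_x$ from Lemma 1 in a chart containing $x$. Put $k=\#\mathcal Q_x\le2^{3nh}$ and $M=\lceil\exp(2^{4nh})\rceil$. Then $2^kB=M^{o(1)}$ uniformly as $J\to\infty$. Write $\operatorname{av}$ for the average over $M<j\le2M$. These indices satisfy $h\le\log_2j\le4nh$.

By polar coordinates, the independent variables $\theta_Q=d(x,y_Q)$ have densities at most $CB$ on a fixed bounded interval. Hence, for any nonzero integer vector $(e_Q)$, the variable $\sum e_Q\theta_Q$ modulo $2\pi$ has density at most $CB$. Since the $N_j$ are distinct integers, Parseval's identity gives
$$\mathbb E\big|\operatorname{av}e^{iN_j\sum e_Q\theta_Q}\big|^2\le CB/M.\tag{7}$$

Define
$$c_{Q,j}=\cos\big((N_j+\kappa)\theta_Q-\tfrac{n\pi}2\big),\qquad\Pi_j=\prod_{Q\in\mathcal Q_x}(1+c_{Q,j})\ge0 .$$
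Expand $\Pi_j$ and $\Pi_jc_{Q,j}$ in exponentials. The constant terms are $1$ and $\frac12\mathbf 1_{\mathcal Q_x}(Q)$ respectively, and in each expansion the moduli of the coefficients sum to at most $2^k$. By (7), the random variable
$$Y=|\operatorname{av}\Pi_j-1|+\sum_Q\big|\operatorname{av}(\Pi_jc_{Q,j})-\tfrac12\mathbf 1_{\mathcal Q_x}(Q)\big|$$
has mean at most $CB2^k(B/M)^{1/2}\le M^{-1/3}$.

The variable $\int r(x,y)\,d\mu(y)$ has mean at most $Cp$ and variance at most $Cp^2\max|Q|\le Cp^22^{-nJ}$. Also $\mathbb P(\min\theta_Q<B^{-2})\le CB^{2-2n}$. Therefore, with probability at least $1-C2^{-nJ}$,
$$Y\le M^{-1/6},\qquad\int r(x,y)\,d\mu(y)\le Cp,\qquad\min_Q\theta_Q\ge B^{-2}.$$

On this event put $T_j=p\sum_Q|Q|a(x,y_Q)c_{Q,j}$. By (5),
$$\operatorname{av}(\Pi_jT_j)\ge cph-CB^{2n}M^{-1/6},\qquad\operatorname{av}\Pi_j\le2.$$
So $T_j\ge c'ph$ for some $j\in(M,2M]$. As $N_j\ge j>M$, (H3) gives
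$$S_{N_j}\mu(x)\ge c'ph-CM^{-1/4}B^{2b}-Cp\ge c'ph/2$$
if $J_0$ is large. By Fubini's theorem, some realization of $\mu$ has an exceptional set of measure at most $C2^{-nJ}\le2^{-J}$. ∎

### 3.3. Removing the exceptional set

**Proposition 3.** *There are arbitrarily large integers $m$ with the following property. Whenever $E_p\le(\log_2m)^{1/3}$, there is a smooth function $P=F+iG$ with*
$$F,G\ge0,\qquad\|F\|_1\le C,\qquad\|G\|_2\le1,\qquad\|P\|_\infty\le N_m,$$
*such that every $x\in X$ admits $j\le m$ with*
$$\log_2j\ge c(\log_2m)/E_p,\qquad|S_{N_j}P(x)|\ge cp\log_2j.$$

*Proof.* Let $A=b(b+1)+1$. Infinitely many $M$ satisfy $N_{M^{2A}}\ge N_M^A$. Otherwise, for large $M$, replacing $M$ by $M^{2A}$ would at least halve $\log N_M/\log M$. That is impossible, since this ratio is always at least $1$.

For a large such $M$, put
$$m=M^{2A},\qquad\ell=\log_2M,\qquad J=\lfloor\ell/(4nE_p)\rfloor,\qquad\varepsilon=N_M^{-b-1}.$$
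Then $\log_2m=\ell+O(1)$, $J\ge\ell^{1/2}\ge E_p$, and $N_m\ge N_M\varepsilon^{-b}$. Take $\mu$ and $Z$ from Proposition 2. The indices it supplies satisfy $j\le M$.

Replace each atom of $\mu$ by a smooth nonnegative bump of the same mass and radius $\varepsilon$. This gives a function $F\le C\varepsilon^{-n}$. By (H1),
$$|S_{N_j}F(x')-S_{N_j}\mu(x)|\le C/N_M\qquad(j\le M,\ d(x,x')\le\varepsilon).$$
Since the kernels are real, the real part $F$ already gives the conclusion outside $Z'=\{x:B(x,\varepsilon)\subset Z\}$.

Choose a smooth $\chi$ with $\mathbf 1_{Z'}\le\chi\le\mathbf 1_Z$ and $\|\chi\|_{C^b}\le C\varepsilon^{-b}$, and put $G=\ell^2\chi$. Then $\|G\|_2\le\ell^22^{-J/2}\le1$ and $\|P\|_\infty\le N_m$. On $Z'$, (H2) gives
$$S_{N_m}G\ge\ell^2/2\ge cp\log_2m.$$
So $j=m$ works there. ∎

### 3.4. Summing the blocks

In case (i), assume $\psi\ge1$, set $\omega=1$, and use the largest $p$ allowed in Proposition 3. Then $p\ge c\log_4m$. The indices $j$ tend to infinity uniformly with $m$, and $p\log_2j\ge c\mathcal L(j)$. In case (ii), set $\psi=1$ and use $p=1$. In both cases, along the values of $m$ in Proposition 3,
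$$\inf_x\max_{j\le m}\frac{|S_{N_j}P(x)|}{\psi(j)\,\omega(N_m)}\longrightarrow\infty .$$

Put $m_0=1$. Choose increasing $m_k$ and corresponding blocks $P_k$ inductively so that, with $\eta_k=4^{-k}N_{m_{k-1}}^{-b}/\omega(N_{m_k})$,
$$\eta_k\inf_x\max_{j\le m_k}\frac{|S_{N_j}P_k(x)|}{\psi(j)}\ge k+\sup_N\Big\|S_N\sum_{l<k}\eta_lP_l\Big\|_\infty .$$
The last supremum is finite by (H2).

Let $f=\sum_{k\ge1}\eta_kP_k$. For $j\le m_k$, the terms with $l>k$ contribute $O(1)$ to $S_{N_j}f$, by (H1). Hence
$$\max_{j\le m_k}|S_{N_j}f(x)|/\psi(j)\ge k-C\qquad\text{for every }x.$$

Wherever $\sum\eta_k|P_k|$ is finite, it is a weighted mean of the numbers $2^k\eta_k|P_k|\le N_{m_k}$, so it is at most one of them. Thus
$$\int|f|\,\omega(|f|)\,d\sigma\le\sum_k2^k\eta_k\,\omega(N_{m_k})\|P_k\|_1<\infty.$$
This proves (i) and (ii) for every family satisfying (H1)–(H3).

### 3.5. Nonnegative examples

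Return to the sphere with $N_j=j$. In case (i), first replace $\psi$ by
$$N\mapsto\sup_k\psi(k)\min\{1,\mathcal L(N)/\mathcal L(k)\}.$$
This majorant is nondecreasing, is still $o(\mathcal L)$, and satisfies $\psi(N^2)\le C\psi(N)$. In case (ii), keep $\psi=1$.

The function constructed above has the form $f=F+iG$ with $F,G\ge0$ and $G\in L^2$. Following Rubio de Francia, put
$$w=\sum_{k\ge0}(2\|S^*\|_{2\to2})^{-k}(S^*)^kG\in L^2 .$$
Then $S^*w\le Cw$ and $S^*G\le Cw$ almost everywhere. The function $(F+w)/2$ is nonnegative and at most $\max(F,w)$, so it has the required integrability.

Suppose $S_N(F+w)(x)=O(\psi(N))$ at some point $x$. The positive operator $S_R^n$ is a convex combination of $S_0,\dots,S_R$, so $S_R^nw(x)=O(\psi(R))$. We have $\|S_Ng\|_{C^b}\le CN^{b'}\|g\|_1$ for a fixed integer $b'$. Take $R=N^{b'}$ and apply (H2) for $S_R^n$. For $g=w$ and $g=G$ this gives
$$|S_Ng(x)|\le S_R^n(|S_Ng|)(x)+O(1)\le CS_R^nw(x)+O(1)=O(\psi(N)).$$
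Hence $S_Nf(x)=O(\psi(N))$, a contradiction. So $(F+w)/2$ is the required example, and Theorem A is proved. ∎

## 4. Proof of Theorem C

We average in $R$ to remove the influence of long geodesics.

Let $m_R(\tau)=(1-\tau^2/R^2)_+^\delta$. Then $\hat m_R(t)=cR(R|t|)^{-n/2}J_{n/2}(R|t|)$, so $\|\hat m_R\|_1\le C$. For $R|t|\ge1$,
$$\hat m_R(t)=\sum_\pm R\,s_\pm(R|t|)e^{\pm iR|t|},\tag{8}$$
where $s_\pm(u)$ are classical symbols with leading terms $ce^{\mp i(n+1)\pi/4}u^{-\delta-1}$.

Fix $\varepsilon>0$ small compared with the injectivity radius. Let $\varphi$ be a real even Schwartz function with $\hat\varphi\ge0$, $\hat\varphi(0)=1$ and $\operatorname{supp}\hat\varphi\subset[-\varepsilon,\varepsilon]$. Let $\zeta\in C_c^\infty((1/2,2))$ be real and equal to $1$ near $1$. In this section put
$$S_N=\int\varphi(R-N)\,\zeta(R/N)\,B_R\,dR=\frac1{2\pi}\int q_N(t)\cos(t\sqrt{-\Delta})\,dt,$$
where $q_N$ is the same average of the $\hat m_R$.

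The multiplier criterion in Section 3 gives (H1) and (H2). When $N\theta$ is bounded, (H3) follows from (H1) after increasing $b$. So assume that $N\theta$ is large.

For $|t|\ge2\varepsilon$, the function $R\mapsto\varphi(R-N)e^{\pm iR|t|}$ has spectrum at distance at least $|t|/2$ from the origin. Repeated integration by parts in $R$, using (8), shows that $q_N$ and each of its derivatives are $O((N|t|)^{-k})$ there, for every $k$. Let $\beta\in C_c^\infty((-3\varepsilon,3\varepsilon))$ be even and equal to $1$ on $[-2\varepsilon,2\varepsilon]$. The part $(1-\beta)q_N$ gives a uniformly rapidly decreasing multiplier, hence a uniformly bounded kernel. It remains to average the kernels
$$k_R(x,y)=\frac1{2\pi}\int\beta(t)\hat m_R(t)\cos(t\sqrt{-\Delta})(x,y)\,dt.$$
These vanish for $\theta\ge3\varepsilon$, by finite propagation speed.

For $|t|,\theta<4\varepsilon$, the Hadamard parametrix [H, §§17.4–17.5] reads
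$$\cos(t\sqrt{-\Delta})(x,y)=\sum_{\nu=0}^{\nu_0}u_\nu(x,y)\,|t|\,\chi_+^{\nu-\delta-1}(t^2-\theta^2)+O(1).$$
Here $\chi_+^z(s)=s_+^z/\Gamma(z+1)$, continued analytically in $z$, the $u_\nu$ are smooth, and $u_0>0$. The remainder contributes $O(1)$ to $k_R$.

For $t>0$ we have $\chi_+^z(t^2-\theta^2)=(t+\theta)^z\chi_+^z(t-\theta)$. Insert (8) and use the standard formula
$$\int\chi_+^z(s)e^{\pm iRs}g(s)\,ds=e^{\pm i\pi(z+1)/2}R^{-z-1}\big(g(0)+O(R^{-1})\big).$$
Its error involves finitely many derivatives of the compactly supported amplitude $g$. In our case these are bounded by powers of $1/\theta$. The term of index $\nu$ therefore carries the factor $R^{-\nu}$, and for $b$ large enough,
$$k_R(x,y)=c\,u_0(x,y)\beta(\theta)\theta^{-n}\cos(R\theta-\tfrac{n\pi}2)+O(1+R^{-1}\theta^{-b}).$$
Averaging in $R$ gives (H3) with $\kappa=0$, $r=C$ and $a=cu_0\hat\varphi(\theta)\theta^{-n}$.

Finally, $|S_Nf(x)|\le C\sup_{N/2\le R\le2N}|B_Rf(x)|$. Apply Section 3.4 with $N_j=j$ and the rate $\psi(2j)$. ∎

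## 5. Two oscillatory integral estimates

From now on we work on $\mathbb S^n$. The point of the next lemma is that $D$ is only polynomial in the number of points.

**Lemma 4.** *Let $0<t\le1/2$ and $0<\rho\le1$. Let $y_1,\dots,y_k$ be $\rho t$-separated, and let $H=\sum\epsilon_i\,d(\cdot,y_i)$ with $\epsilon_i=\pm1$. Suppose $w$ is smooth, $|w|\le1$, $|\nabla w|\le k/t$, and on its support*
$$t/2\le\min_id(x,y_i)\le2t,\qquad\max_id(x,y_i)\le1.$$
*Then, with $D=\lceil C(k/\rho)^3\rceil$,*
$$\Big|\int e^{i\lambda H}w\,d\sigma\Big|\le e^{CD}\,t^n(\lambda t)^{-1/D}\qquad(\lambda t\ge1).$$

*Proof.* Fix $x_0\in\operatorname{supp}w$. Write $y_i=x_0\cos\theta_i+\omega_i\sin\theta_i$ with unit vectors $\omega_i\perp x_0$, ordered so that $\theta_1$ is smallest. For $u\in x_0^\perp$ put
$$x(u)=tu+\sqrt{1-t^2u\cdot u}\;x_0,\qquad h(u)=\frac{H(x(u))-H(x_0)}t .$$
For small complex $u$ we have $|x(u)\cdot y_i-\cos\theta_i|\le Ct\theta_i|u|$. On the disc of radius $(1-\cos\theta_i)/2$ about $\cos\theta_i$ we have $|\arccos'|\le C/\theta_i$. So $h$ is holomorphic, with $|h|\le Ck$, on a complex ball of fixed radius.

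*A large Taylor coefficient.* Since $n\ge2$, there is a unit vector $\omega'$ orthogonal to $x_0$ and $\omega_1$. The vector $v=\omega_1+i\omega'$ satisfies $v\cdot v=0$, so $x(\zeta v)=x_0+t\zeta v$. Put $\beta_i=v\cdot\omega_i$, and note that $|\beta_i|\le1=\beta_1$. Differentiation gives
$$\frac d{d\zeta}h(\zeta v)=-\Psi\big(\zeta t\cot\tfrac{\theta_1}2\big),\qquad\Psi(z)=\sum_i\frac{\epsilon_i\beta_i}{\sqrt{(1-a_iz)(1+a_i'z)}},$$
where
$$a_i=\beta_i\cot\tfrac{\theta_i}2\tan\tfrac{\theta_1}2,\qquad a_i'=\beta_i\tan\tfrac{\theta_i}2\tan\tfrac{\theta_1}2 .$$
We have $|a_i|\le1=a_1$, $|a_i'|\le1/2$, and $t\cot(\theta_1/2)\asymp1$. Thus $\Psi=\sum\Psi_lz^l$ is holomorphic in the unit disc, and $|\Psi_l|\le2k$.

The points $\xi_i=\cot(\theta_i/2)\,\omega_i$ are the stereographic images of the $y_i$. Hence, for $i\ne1$,
$$|\xi_1-\xi_i|\ge\tfrac12|y_1-y_i|\,|\xi_1||\xi_i|\ge c\rho|\xi_i|.$$
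Treating the case $|\xi_i|\le|\xi_1|/2$ by the triangle inequality, we get $|\xi_1-\xi_i|\ge c\rho|\xi_1|$. Since $|\xi_i|\le|\xi_1|$,
$$1-\operatorname{Re}a_i=1-\frac{\xi_1\cdot\xi_i}{|\xi_1|^2}\ge\frac{|\xi_1-\xi_i|^2}{2|\xi_1|^2}\ge c\rho^2 .$$
The first term of $\Psi$ therefore dominates near $z=1$. With $\eta=c(\rho/k)^2$ and $c$ small,
$$|\Psi(1-\eta)|\ge(2\eta)^{-1/2}-Ck/\rho\ge5k.$$
The constant term of the series contributes at most $2k$. The terms with $l\ge D$ contribute at most $2ke^{-\eta D}/\eta\le2k$. So $|\Psi_l|\ge1/D$ for some $1\le l<D$.

*Conclusion.* It follows that for some $2\le l\le D$, the homogeneous Taylor term $h_l$ of $h$ satisfies $|h_l(v)|\ge e^{-CD}$. The number $2^{-l}h_l(v)$ is a Fourier coefficient of $\phi\mapsto h_l(\omega_1\cos\phi+\omega'\sin\phi)$. Hence $|\partial_\nu^lh(0)|\ge l!\,e^{-CD}$ for some real unit vector $\nu$.

Cauchy's estimates give $|\nabla\partial_\nu^lh|\le l!\,e^{CD}$ on a fixed ball. So $|\partial_\nu^lh|\ge e^{-CD}$ on a ball of radius $e^{-C'D}$.

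Split $w$ by a partition of unity into at most $e^{CD}$ pieces, each supported in the image of such a ball and with gradient at most $e^{CD}/t$. On each piece apply van der Corput's lemma of order $l\ge2$ in the direction $\nu$. Its constant is $O(2^l)$ [St2, Chapter VIII, §1.2]. Each piece contributes at most $e^{CD}t^n(\lambda t)^{-1/l}$, and the lemma follows. ∎

Fix a nonnegative $\phi\in C_c^\infty((1/2,2))$ with $\sum_{t\in2^{\mathbb Z}}\phi(\theta/t)=1$ for $\theta>0$. For $t\le1/2$, let $T_{\lambda,t}$ be the operator with kernel
$$a(\theta)\phi(\theta/t)\cos(\lambda\theta-n\pi/2).$$

**Lemma 5.** *If $z=\lambda t\ge1$, the kernel of $T_{\lambda,t}^*T_{\lambda,t}$ at $(y,y')$ is bounded in modulus by*
$$Ct^{-n}\big(z^{-1/5}\mathbf 1_{d(y,y')\le4t}+\mathbf 1_{d(y,y')\le z^{-1/5}t}\big).$$

*Proof.* We may assume $z^{-1/5}t<d(y,y')\le4t$. The phases in the $x$-integral are $\pm\lambda H$ with $H=d(x,y)\pm d(x,y')$. The spherical law of sines in the triangle $xyy'$ gives
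$$|\nabla H|\ge\sin\angle x\ge cz^{-1/5}\sin\angle y .$$
So the part of the support where $|\nabla H|\le2z^{-2/5}$ has measure at most $Ct^nz^{-1/5}$. Remove it with a smooth function of $z^{2/5}|\nabla H|$. Since $|\nabla^2H|\le C/t$, one integration by parts bounds the rest by $Ct^{-n}z^{4/5}/(\lambda t)=Ct^{-n}z^{-1/5}$. ∎

## 6. Proof of Theorem B

### 6.1. Reductions

The numbers $\lambda_j=N_j+\kappa$ satisfy $\lambda_{j+1}\ge q\lambda_j$ for some $q>1$. We consider only pairs $(j,t)$ with $t\in2^{\mathbb Z}$ and $1/\lambda_j\le t\le1/2$. For these write $T_{j,t}=T_{\lambda_j,t}$ and $z=\lambda_jt$.

By (3) and (4), the kernel of $S_{N_j}-\sum_tT_{j,t}$ is bounded in modulus by
$$CN_j^n(1+N_j\theta)^{-n-1/4}+C(\pi-\theta)^{-\delta}.$$
These differences are dominated, uniformly in $j$, by $C\mathcal Mf(x)+C\mathcal Mf(-x)$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. This majorant is of weak type $(1,1)$.

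By homogeneity it suffices to prove (1) and (2) with $\alpha$ a large constant. We may assume that $f$ is real and $\|f\|_1$ is small.

Obtain dyadic cubes on $\mathbb S^n$ by radial projection from the faces of $[-1,1]^{n+1}$. Give them sizes $r(Q)\in2^{\mathbb Z}$, halving in each generation, with $\operatorname{diam}Q\le r(Q)$ and $\sigma(Q)\asymp r(Q)^n$. The Calderón–Zygmund decomposition at height $1$ gives $f=g+b$ and $b=\sum b_Q$, with $b_Q$ supported on disjoint cubes $Q$ and
$$\|g\|_2^2\le C\|f\|_1,\qquad\int b_Q=0,\qquad\|b_Q\|_1\le C\sigma(Q),\qquad\sum\sigma(Q)\le\|f\|_1 .$$
Also $|b|\le|f|+C\mathbf 1_{\bigcup Q}$. The $L^2$ bound for $S^*$ handles $g$.

Put $b_r=\sum_{r(Q)=r}b_Q$. Discard the $2r(Q)$-neighbourhoods of the cubes $Q$, which have total measure at most $C\|f\|_1$. It remains to estimate
$$\sum_{s\ge1}\sum_tT_{j,t}b_{2^{-s}t}.\tag{9}$$

For $t=2^sr(Q)\le1/2$, put $w_{Q,s}=\sigma(Q)t^{-n}\mathbf 1_{\{d(\cdot,Q)\le3t\}}$, and put $w_{Q,s}=0$ if $t>1/2$. Let $W_s=\sum_Qw_{Q,s}$. The inner sum in (9) is at most $CW_s$ in modulus. For any subfamily $\mathcal F$ of the cubes and any real $k\ge1$,
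$$\Big\|\sum_{Q\in\mathcal F}w_{Q,s}\Big\|_k\le Ck\Big(\sum_{Q\in\mathcal F}\sigma(Q)\Big)^{1/k}.\tag{10}$$
This follows by duality from $\int w_{Q,s}|u|\le C\int_Q\mathcal Mu$ and $\|\mathcal M\|_{k'\to k'}\le Ck$.

The integral of $|b_r|$ over a ball of radius $R$ is at most $C(R+r)^n$. Lemma 5 therefore gives, using Schur's test for the first bound,
$$\|T_{j,t}\|_{2\to2}^2\le Cz^{-1/5},\qquad\|T_{j,t}b_{2^{-s}t}\|_2^2\le C(z^{-1/5}+2^{-s})\|b_{2^{-s}t}\|_1.\tag{11}$$

### 6.2. The main estimate

The next proposition controls a number of frequencies that is doubly exponential in $s$. Let $\gamma=10^{-4}$.

**Proposition 6.** *Let $s\ge1$, and let $\mathcal I$ be a set of pairs $(j,t)$ in which each $t$ occurs at most $\exp(2^{\gamma s})$ times. Then*
$$\sigma\Big\{\sup_j\Big|\sum_{t:(j,t)\in\mathcal I}T_{j,t}b_{2^{-s}t}\Big|>C2^{-\gamma s}\Big\}\le C2^{-\gamma s}\|f\|_1 .$$

*Proof.* For bounded $s$ use $\|W_s\|_1\le C\|f\|_1$. For large $s$, split $\mathcal I$ into three ranges.

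*Range 1: $z\le2^{s/2}$.* The cancellation of $b_Q$ gives $|T_{j,t}b_Q|\le C\lambda_jr(Q)w_{Q,s}\le C2^{-s/2}w_{Q,s}$. So the supremum has $L^1$ norm at most $C2^{-s/2}\|f\|_1$.

*Range 2: $2^{s/2}<z\le\exp(2^{s/40})$.* Each $j$ occurs with at most $C2^{s/40}$ values of $t$. By lacunarity, each $t$ occurs with at most $C2^{s/40}$ values of $j$. By Cauchy–Schwarz and (11), the squared $L^2$ norm of the supremum is at most $C2^{s/20}2^{-s/10}\|f\|_1$.

Chebyshev's inequality settles these two ranges.

*Range 3: $z>\exp(2^{s/40})$.* Choose an even integer $k\in[2^{\gamma s},2^{\gamma s}+2]$ and a power of two $\rho\in[k^{-4},2k^{-4})$. Then $\rho\ge2^{-s}$. For each $t$, split $b_{2^{-s}t}$ into its restrictions $b^P$ to the dyadic cubes $P$ of size $\rho t$. The cube $P$ determines $t=t(P)$, and $\|b^P\|_1\le C(\rho t)^n$.

Divide all the cubes $P$ into $O(1)$ classes so that, within a class, distinct cubes of equal size $\rho t$ are at distance at least $\rho t$, and unequal sizes differ by a factor of at least $16$. It suffices to treat one class.

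Fix $j$. For cubes $P$ in this class with $(j,t(P))\in\mathcal I$ in Range 3, put
$$u_P=T_{j,t(P)}b^P,\qquad U_j=\sum_Pu_P,\qquad v^2=\sum_Pu_P^2 .$$
These are finite sums of real functions. Let $\mathcal F_j=\{Q:(j,2^sr(Q))\in\mathcal I\}$, and put
$$W=\sum_{Q\in\mathcal F_j}w_{Q,s},\qquad\Sigma_j=\sum_{Q\in\mathcal F_j}\sigma(Q).$$
We have $|u_P|\le C\rho^n$ and $\sum|u_P|\le CW$, so $v^2\le C\rho^2W$. By (10),
$$\int(2kv)^k\,d\sigma\le(Ck^2\rho)^k\Sigma_j.\tag{12}$$

Let $E=\sum u_{P_1}\cdots u_{P_k}$, summed over ordered tuples of distinct cubes. Newton's formula reads
$$E=\sum_{\pi\in\mathfrak S_k}\operatorname{sgn}\pi\prod_{\text{cycles }\tau\text{ of }\pi}\Big(\sum_Pu_P^{|\tau|}\Big).$$
At most $k^l$ permutations move exactly $l$ points, and $|\sum u_P^m|\le v^m$ for $m\ge2$. Hence
$$|E-U_j^k|\le\sum_{l=2}^k(kv)^l|U_j|^{k-l}\le\tfrac12\max(|U_j|,2kv)^k .$$
Since $k$ is even, it follows that
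$$U_j^k\le2E+(2kv)^k.\tag{13}$$

To estimate $\int E$, fix distinct cubes $P_i$ and points $y_i\in P_i$. Put $t_i=t(P_i)$ and $t=\min t_i$. Consider the integral in $x$ of the product of the $k$ kernels at $(x,y_i)$, and suppose this product is not identically zero. Then the $y_i$ are $\rho t$-separated. For equal sizes this holds by the choice of class. If $t_{i'}\ge16t_i$, then $d(y_i,y_{i'})\ge t_{i'}/2-2t_i\ge t$.

Expand the cosines and apply Lemma 4, with $D\le Ck^{15}$. For large $s$,
$$e^{CD}(\lambda_jt)^{-1/D}\le\exp(CD-2^{s/40}/D)\le\rho^k .$$
So the integral in $x$ has modulus at most
$$(C\rho)^k\,t^n\prod_it_i^{-n}\le(C\rho)^k\int\prod_it_i^{-n}\mathbf 1_{d(x,y_i)\le3t_i}\,d\sigma(x).$$
The last inequality holds because the balls $B(y_i,3t_i)$ contain a common ball of radius $t$. Integrate against $\prod|b^{P_i}(y_i)|$, sum over the cubes, and use (10). This gives
$$\Big|\int E\,d\sigma\Big|\le(C\rho)^k\int W^k\,d\sigma\le(Ck\rho)^k\Sigma_j .$$

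Together with (12) and (13), this yields $\int U_j^k\,d\sigma\le(Ck^{-2})^k\Sigma_j$. The hypothesis on $\mathcal I$ gives $\sum_j\Sigma_j\le e^k\|f\|_1$. Therefore, for large $s$,
$$\sigma\{\sup_j|U_j|>1/k\}\le(C/k)^k\|f\|_1\le2^{-\gamma s}\|f\|_1 .\qquad∎$$

### 6.3. Proof of (1)

For each $s$, apply Proposition 6 to the pairs with $j\le\exp(2^{\gamma s})$, and sum over $s$. Outside a set of measure $C\|f\|_1$, the sum (9) is bounded in modulus, for every $j$, by
$$C+C\sum_{s\le C\log_2j}W_s .$$
Put $\overline W_i=2^{-i}\sum_{s\le2^i}W_s$ for $i\ge0$. By (10), $\|\overline W_i\|_k\le Ck\|f\|_1^{1/k}$. Taking $k=2\log(i+2)$ gives
$$\sigma\{\overline W_i>C\log(i+2)\}\le(i+2)^{-2}\|f\|_1 .$$
Discard these sets for all $i$. Given $j$, choose the least $i$ with $2^i\ge C\log_2j$. Then $2^i\log(i+2)\le C\mathcal L(j)$, so (9) is at most $C\mathcal L(j)$ in modulus. This proves (1).

### 6.4. Proof of (2)

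Put $Z_s=q^{\exp(2^{\gamma s})-1}$. By lacunarity, Proposition 6 applies to the pairs with $z\le Z_s$. Their total contribution to (9) is bounded outside a set of measure $C\|f\|_1$.

For pairs with $z>Z_s$, split $b_{2^{-s}t}$ into the part where $|b|\le z^{1/10}$ and the part where $|b|>z^{1/10}$.

By (11), the image of the first part under $T_{j,t}$ has squared $L^2$ norm at most $Cz^{-1/10}\|b_{2^{-s}t}\|_1$. Fix $s$ and restrict to $2^l\le z<2^{l+1}$. Each $j$ then occurs with at most one $t$, and each $t$ with $O(1)$ values of $j$. So the supremum over $j$ has $L^2$ norm at most $C2^{-l/20}\|f\|_1^{1/2}$. Summing over $l$ and $s$ gives the $L^2$ bound
$$C\sum_sZ_s^{-1/20}\|f\|_1^{1/2}\le C\|f\|_1^{1/2}.$$

For the second part, bound the kernel by $Ct^{-n}\mathbf 1_{\theta\le2t}$ and enlarge the set to $\{|b|>Z_s^{1/10}\}$. The resulting majorant does not depend on $j$. Its integral is at most
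$$C\sum_s\int_{|b|>Z_s^{1/10}}|b|\,d\sigma\le C\int|b|\log_3|b|\,d\sigma\le C\int|f|\log_3|f|\,d\sigma .$$
Chebyshev's inequality now proves (2).

Finally, the means of a bounded function converge to it almost everywhere, by (H2) and the $L^2$ bound for $S^*$. Apply (1) and (2) to $f\mathbf 1_{|f|>R}$ and let $R\to\infty$. This gives both almost everywhere statements of Theorem B. ∎
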